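# The least synchronization error of coupled Rössler systems with a fluctuating parameter mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Rössler oscillators coupled through $x$, with a parameter that is redrawn at random after each waiting time $\tau$. We prove that no causal coupling can bring the synchronization error of a bounded trajectory below an explicit floor. For fast fluctuations of size $\sigma$ the floor is proportional to $\sigma\sqrt\tau$, which rules out the law $\sigma\tau$ proposed earlier. For couplings that leave a weighted mean unforced, we find the floor at every waiting time, to leading order in the amplitude, and construct couplings that come arbitrarily close to it. We also show that under fast fluctuations, however weak, sufficiently strong diffusive coupling expels the oscillators from any given bounded region.

---

Coupled chaotic oscillators can synchronize completely when they are identical [1], but real parameters differ and vary in time. John, Ulahannan and Nandakumaran [2] studied two Rössler oscillators whose parameter jumps at random after a fixed waiting time. From a heuristic estimate and simulations they concluded that the error is proportional to the amplitude and to the waiting time, and that coupling beyond a threshold does little to reduce it. They left slow fluctuations open.

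Related work mostly estimates the error, or proves stability, for a given coupling. Linearized error formulas are known for noise and drift [3] and for mismatched networks [4], and averaging results cover rapidly varying perturbations [5, 6]. It is also known that the Rössler $(y,z)$ subsystem driven by $x$ is unstable [1], and that strong $x$ coupling destabilizes synchrony [7].

Bounds that hold for all feedback laws come from control theory, where unstable zero dynamics limit the attainable error [8, 9]. Fang and Zhu [10] give such bounds for arbitrary causal controllers of linear time-invariant plants with additive disturbances. The completion of a square used below, and the use of a preview of the disturbance [11], are taken from that literature.

In this paper we determine the limit for the nonlinear Rössler network, where the disturbance multiplies a chaotic signal that itself responds to the coupling. The lower bounds (Theorems 1 and 2) hold along individual trajectories and need no linearization, ergodicity or closeness to synchrony. Theorem 3 shows that their constant is sharp, and Theorem 4 treats the coupling of [2]. To our knowledge these results are new.

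## 1. Parameter fluctuations

Consider $N\ge2$ oscillators

$$
\dot x_i=-y_i-z_i+U_i,\qquad \dot y_i=x_i+(p+\xi_i)y_i,\qquad \dot z_i=b+z_i(x_i-\gamma), \tag{1}
$$

with $p,b,\gamma>0$ and $z_i(0)>0$, so that $z_i$ stays positive. Write $f$ for the vector field of one oscillator with $U_i=\xi_i=0$. The model of [2] has $N=2$, $b=0.2$, $\gamma=10$ and $U_1=-U_2=c(x_2-x_1)$.

Let $t_k=k\tau$ and $I_k=[t_k,t_{k+1})$. On $I_k$ we set $\xi_i=\xi_{ik}$. The $\xi_{ik}$ are independent and identically distributed, with mean zero, variance $\sigma^2>0$ and $|\xi_{ik}|\le\varepsilon\le1$. The amplitude is varied by rescaling their distribution, so $\sigma/\varepsilon$ is fixed.

Let $\mathcal F_k$ be a filtration such that $\xi_k=(\xi_{ik})_i$ is $\mathcal F_{k+1}$-measurable and independent of $\mathcal F_k$. A locally integrable coupling $U$ is *causal* if the trajectory up to $t_k$ is $\mathcal F_k$-measurable for every $k$. It may be nonlinear, adaptive, delayed or arbitrarily strong. It may use all state variables and the present parameter values.

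The coupling is *balanced* if $\sum_i\alpha_iU_i=0$ for some fixed probability vector $\alpha$. Every drive–response scheme is balanced. So is diffusive coupling on any fixed directed graph with nonnegative weights, with $\alpha$ a left null vector of the Laplacian.

A trajectory is *confined* if it remains for all $t\ge0$ in the box
$$
B_R=\{|x_i|,|y_i|,z_i\le R\text{ for all }i\}.
$$

For vectors in $\mathbb R^N$ put $a\cdot a'=N^{-1}\sum_i a_ia_i'$ and $|a|^2=a\cdot a$. The product $aa'$ is componentwise, and $\Pi$ is the orthogonal projection that subtracts the arithmetic mean. With $T=n\tau$, let

$$
\|a\|^2=\frac1T\int_0^T|a|^2dt,\qquad \langle a_k\rangle=\frac1n\sum_{k<n}a_k .
$$

The synchronization error is $E=\|\Pi x\|$. For $N=2$ it determines the similarity function used in [2],

$$
S(0)=\frac{\|x_1-x_2\|}{\sqrt{\|x_1\|\,\|x_2\|}}=\frac{2E}{\sqrt{\|x_1\|\,\|x_2\|}} .
$$

Throughout, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, almost surely on the event of confinement. We fix an arbitrary $\tau_1$ and take $\tau\le\tau_1$. Constants $C$ may depend on $N,p,b,\gamma,R,\tau_1$ and $\sigma/\varepsilon$, but never on $\tau$ or $\varepsilon$. They are independent of the coupling unless we say otherwise.

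## 2. Effect of fluctuations on the separation of trajectories

Set $u=\Pi x$, $v=\Pi y$ and $w=\Pi(\xi y)$. Equation (1) gives exactly

$$
\dot v=pv+u+w. \tag{2}
$$

The coupling does not appear here. Since $p>0$, the only way to keep $v$ bounded against the random forcing is through $u$, which is the error we wish to make small.

The cost of doing so will be expressed through

$$
J_k[y]=\int_0^\tau e^{-ps}y(t_k+s)\,ds,\qquad
F[y]^2=\frac{2p\sigma^2}{\tau}\Big(1-\frac1N\Big)\big\langle|J_k[y]|^2\big\rangle. \tag{3}
$$

The functional $F$ is a seminorm. The Cauchy–Schwarz inequality gives $|J_k|^2\le(2p)^{-1}\int_{I_k}|y|^2$, and hence

$$
F[y]\le\sigma\|y\|. \tag{4}
$$

### 2.1 A sum rule

Call $\hat y$ a *forecast* if its restriction to $I_k$ is $\mathcal F_k$-measurable, and is bounded by a deterministic constant whenever the state at $t_k$ lies in $B_R$. Given a forecast, define $\hat w=\Pi(\xi\hat y)$, $d=w-\hat w$, and

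$$
h(t)=\int_t^{t_{k+1}}e^{-p(s-t)}\hat w(s)\,ds\quad(t\in I_k),\qquad m=v+h. \tag{5}
$$

Then $|d|\le\varepsilon|y-\hat y|$. Inside $I_k$ we have $\dot h=ph-\hat w$, and $h$ vanishes at the right endpoint. Therefore $m(t_k^-)=v(t_k)$, and

$$
\dot m=pm+u+d,\qquad m(t_k)-m(t_k^-)=W_k:=\Pi\big(\xi_kJ_k[\hat y]\big). \tag{6}
$$

Because $J_k[\hat y]$ is $\mathcal F_k$-measurable,

$$
\mathbb E[W_k\mid\mathcal F_k]=0,\qquad
\mathbb E[|W_k|^2\mid\mathcal F_k]=\sigma^2(1-1/N)\,|J_k[\hat y]|^2 .
$$

Let $a_k$ be $\mathcal F_k$-measurable and uniformly bounded while the trajectory stays in $B_R$. Multiply $a_k\cdot W_k$ and $|W_k|^2-\mathbb E[|W_k|^2\mid\mathcal F_k]$ by the indicator that the trajectory has stayed in $B_R$ up to $t_k$. This gives bounded martingale differences, whose averages tend to zero almost surely. Thus

$$
\langle a_k\cdot W_k\rangle=o(1),\qquad
\frac1\tau\langle|W_k|^2\rangle=\frac{F[\hat y]^2}{2p}+o(1). \tag{7}
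$$

By (6), $|m|^2$ has derivative $2p|m|^2+2m\cdot(u+d)$ and jumps $2v(t_k)\cdot W_k+|W_k|^2$. It is bounded on a confined trajectory. Adding up its changes over $[0,T)$, dividing by $T$ and using (7), we get

$$
2p\|m\|^2+\frac2T\int_0^Tm\cdot(u+d)\,dt+\frac{F[\hat y]^2}{2p}=o(1).
$$

Multiplying by $2p$ and completing the square gives the following identity.

**Lemma 1.** *For every causal coupling and every forecast,*

$$
\|u+d\|^2=F[\hat y]^2+\|u+d+2pm\|^2+o(1). \tag{8}
$$

Dropping either square on the right and using the triangle inequality yields

$$
E\ge F[\hat y]-\varepsilon\|y-\hat y\|-o(1),\qquad
p\|m\|\le E+\|d\|+o(1). \tag{9}
$$

The remainder in (8) consists of a boundary term and averages of bounded martingale differences. By the Azuma–Hoeffding inequality, (8) and (9) therefore also hold, with a small remainder and outside an event of small probability, for trajectories that stay in $B_R$ only up to a large time $T$.

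### 2.2 Two forecasts

The *frozen forecast* is $\hat y=y(t_k)$ on $I_k$. Since $|y(t)-y(t_k)|^2\le(t-t_k)\int_{I_k}|\dot y|^2$, and $|\dot y|\le(2+p)R$ in $B_R$, it satisfies

$$
\|y-\hat y\|\le\frac{\tau}{\sqrt2}\|\dot y\|,\qquad |d|+|h|+|W_k|\le C\varepsilon\tau. \tag{10}
$$

For longer waiting times we need a better forecast. Let the coupling be balanced, and put $\mathbf X=(X,Y,Z)=\sum_i\alpha_i(x_i,y_i,z_i)$. The coupling cancels from the equation for $\mathbf X$, leaving

$$
\dot{\mathbf X}=f(\mathbf X)+g,\qquad
g=\Big(0,\ \sum_i\alpha_i\xi_iy_i,\ \sum_i\alpha_iz_i(x_i-X)\Big). \tag{11}
$$

In $B_R$ we have $|g|\le C(\varepsilon+|u|)$, because $|x_i-X|\le2\sqrt N|u|$.

On $I_k$, let $\hat{\mathbf X}=(\hat X,\hat Y,\hat Z)$ solve the unperturbed equation with $\hat{\mathbf X}(t_k)=\mathbf X(t_k)$. This solution is bounded on $I_k$ by a constant $C$. Indeed, $\hat Z$ stays positive, and $H=(\hat X^2+\hat Y^2)/2+\hat Z$ obeys
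$$
\dot H=p\hat Y^2+b-\gamma\hat Z\le2pH+b.
$$
The *dynamic forecast* is

$$
\hat y_i(t)=\hat Y(t)+e^{p(t-t_k)}\big(y_i(t_k)-Y(t_k)\big).
$$

Gronwall's inequality applied to (11) gives $|\mathbf X-\hat{\mathbf X}|\le C\int_{I_k}(\varepsilon+|u|)$ on $I_k$. Moreover, $y_i-Y$ has derivative $p(y_i-Y)+O(\varepsilon+|u|)$. Hence $|y-\hat y|\le C\int_{I_k}(\varepsilon+|u|)$ on $I_k$. By the Cauchy–Schwarz inequality,

$$
\|y-\hat y\|\le C\tau(\varepsilon+E). \tag{12}
$$

## 3. Effect of fluctuations on the attainable quality of synchronization

### 3.1 A floor for every coupling

Put $\kappa=(1-e^{-p\tau})/(p\tau)$, which tends to $1$ as $\tau\to0$. For the frozen forecast,

$$
F[\hat y]=\kappa\sigma\sqrt{2p\tau(1-1/N)}\,\|\hat y\|.
$$

The coefficient of $\|\hat y\|$ is at most $\sigma\le\varepsilon$, by (4). Replacing $\|\hat y\|$ by $\|y\|$ therefore costs at most $\varepsilon\|y-\hat y\|$. Together with (9) and (10), this proves our first bound.

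**Theorem 1.** *For every causal coupling, amplitude and waiting time, a confined trajectory satisfies*

$$
E\ \ge\ \kappa\,\sigma\sqrt{2p\tau\,(1-1/N)}\;\|y\|-\sqrt2\,\varepsilon\tau\|\dot y\|-o(1). \tag{13}
$$

Only the $y$ equations were used. The bound with $N=2$ therefore applies to each pair of oscillators in any network.

For a balanced coupling we use the dynamic forecast. From (4), (9) and (12),

$$
E\ge F[y]-2\varepsilon\|y-\hat y\|-o(1)\ge F[y]-C\varepsilon\tau(\varepsilon+E)-o(1).
$$

Either $E\ge F[y]$, or $E<F[y]\le\varepsilon R$. In both cases we obtain the following.

**Theorem 2.** *For every balanced causal coupling and every $\tau\le\tau_1$, a confined trajectory satisfies*

$$
E\ \ge\ F[y]-C\varepsilon^2\tau-o(1), \tag{14}
$$

*where $C$ does not depend on the coupling.*

Like the normalization of $S(0)$, the floor $F[y]$ is evaluated on the signal that the oscillators actually produce.

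### 3.2 Reaching the floor

To construct confined trajectories we assume that a single oscillator has an attractor.

**(A)** The flow of $f$ has a compact, asymptotically stable invariant set $\Lambda\subset\{z>0\}$.

The set $\Lambda$ may be chaotic and need not be hyperbolic. For $p=b=0.2$ and $\gamma=5.7$, a trapping region has been verified by interval arithmetic [12].

An asymptotically stable compact set has a smooth local Lyapunov function that decreases strictly off the set [13]. Consequently, for each neighbourhood $\mathcal N$ of $\Lambda$ there is $\delta>0$ such that solutions of (11) starting within $\delta$ of $\Lambda$ remain in $\mathcal N$ as long as $|g|\le\delta$. Choose a bounded $\mathcal N\subset\{z>0\}$, and choose $R$ so that $|X|,|Y|,Z<R/3$ on $\mathcal N$. Start all oscillators within a distance $\delta_0$ of one point of $\Lambda$.

Fix $\alpha$ and two gains $K>p$ and $L>pK$. With $h$ built from the dynamic forecast, set

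$$
\tilde U=\Pi(y+z)-Ku-L(v+h),\qquad U_i=\tilde U_i-\sum_j\alpha_j\tilde U_j. \tag{15}
$$

This coupling is causal and balanced. In this subsection constants may depend on $K$ and $L$. Since $\dot u=-\Pi(y+z)+\tilde U$, the pair $\zeta=(u,m)$ obeys

$$
\dot\zeta=M\zeta+(0,d),\qquad M=\begin{pmatrix}-K&-L\\1&p\end{pmatrix}, \tag{16}
$$

with jumps $(0,W_k)$. The matrix $M$ has negative trace and positive determinant, so it is stable.

We first show that the trajectory is confined. While it is in $B_R$, the pair $(u,v)$ satisfies the linear equation with matrix $M$ and forcing $(-Lh,w)=O(\varepsilon)$. Thus, for some $\mu>0$,

$$
|u|+|v|\le C(\varepsilon+\delta_0e^{-\mu t}). \tag{17}
$$

For small $\varepsilon$ and $\delta_0$ this gives $|g|\le\delta$. Hence $\mathbf X\in\mathcal N$ and $|x_i|,|y_i|<2R/3$. The ratios $\rho_i=z_i/Z$ satisfy

$$
\dot\rho_i=\frac bZ(1-\rho_i)+\rho_i\Big(x_i-X-\frac{g_3}Z\Big),\qquad
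\frac{|g_3|}{Z}\le\max_j|x_j-X| .
$$

At $\rho_i=2$ the right side is at most $-3b/R+4\max_j|x_j-X|$, which is negative by (17). Initially $\rho_i<2$, so $z_i\le2Z<2R/3$. The trajectory therefore never leaves $B_R$.

To compute the error, write $\zeta=\zeta'+\zeta''$, where $\zeta''$ is the response to $d$ from zero initial data. Young's convolution inequality gives $\|\zeta''\|\le C\|d\|$. The bounded process $\zeta'=(u',m')$ carries the initial data and the jumps.

Let $P$ be the symmetric solution of $M^{\mathsf T}P+PM=-\mathrm{diag}(1,0)$. Its three scalar equations give

$$
P_{22}=\frac{L^2}{2(K-p)(L-pK)} .
$$

The quadratic form $\zeta'\cdot P\zeta'$ has derivative $-|u'|^2$ and jumps $2(P\zeta'(t_k^-))_2\cdot W_k+P_{22}|W_k|^2$. Averaging and using (7), we find

$$
\|u'\|^2=\frac{P_{22}}{2p}F[\hat y]^2+o(1).
$$

Put $Q^2=P_{22}/(2p)$. By (4), $|E-QF[y]|\le C\varepsilon\|y-\hat y\|+o(1)$. By (12) and (17), $\|y-\hat y\|\le C\varepsilon\tau+o(1)$.

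If $h$ is omitted from (15), estimate (17) still holds. Equation (16) then acquires the extra forcing $(Lh,0)=O(\varepsilon\tau)$. We have proved the following.

**Theorem 3.** *Assume (A), and let $\varepsilon$ and $\delta_0$ be sufficiently small. For every $\tau\le\tau_1$, the coupling (15) keeps the trajectory confined, and*

$$
\big|E-Q\,F[y]\big|\le C\varepsilon^2\tau+o(1),\qquad
Q^2=\frac{L^2}{4p(K-p)(L-pK)}. \tag{18}
$$

*If $h$ is omitted, the same holds with $C\varepsilon\tau$ in place of $C\varepsilon^2\tau$.*

For $L=2pK$ we have $Q^2=K/(K-p)$, which tends to $1$ as $K\to\infty$. The constant in Theorem 2 is therefore optimal at every waiting time.

For small $\tau$, (4) and (10) show that $F[y]$ differs from the leading term of (13) by $O(\varepsilon\tau)$. So the constant in Theorem 1 is also optimal as $\tau\to0$. In this limit it is approached by a static linear coupling that has no knowledge of $\xi$.

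### 3.3 Diffusive coupling

We return to the model of [2], with $N=2$, $U_1=-U_2=c(x_2-x_1)$ and $\alpha=(\frac12,\frac12)$. We identify $\Pi a$ with $(a_1-a_2)/2$, put $r=\Pi z$, and use the frozen forecast. Since $f$ is quadratic, $q=(u,v,r)$ satisfies exactly

$$
\dot q=A(\mathbf X)q+(0,w,0),\qquad A=Df-2c\,\mathrm{diag}(1,0,0). \tag{19}
$$

*Lower bound.* On a confined trajectory, $\dot Z\ge b-(\gamma+R)Z$ and $\dot X=-Y-Z$. The time averages of $Z$ and of $-Y$ are therefore at least $b/(\gamma+R)-o(1)$, and so is $\|y\|$. By Theorem 1 there are $C_0,\tau_2>0$, independent of $c$ and $\varepsilon$, such that

$$
E\ge C_0\sigma\sqrt\tau-o(1)\qquad(\tau\le\tau_2). \tag{20}
$$

Also $S(0)\ge2E/R$.

*Upper bound.* Here we assume (A) together with uniform transverse stability.

**(B)** There is $\Theta>0$ such that, along every trajectory of $f$ in $\Lambda$, the fundamental matrix $\Phi_t$ of $\dot q=Aq$ has operator norm at most $1/2$ at $t=\Theta$.

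Constants in this step may depend on $c$ and $\Theta$. The matrix $G=\int_0^\Theta\Phi_t^{\mathsf T}\Phi_t\,dt$ is a smooth, positive definite function of the starting point. Along the flow on $\Lambda$,

$$
\dot G+A^{\mathsf T}G+GA=\Phi_\Theta^{\mathsf T}\Phi_\Theta-I\le-\tfrac34I .
$$

By continuity, the left side is at most $-\frac12I$ along (11) when $\mathcal N$ and $|g|$ are small enough.

The function $q^{\mathsf T}G(\mathbf X)q$ then has derivative at most $-\frac12|q|^2+C\varepsilon|q|$. Hence $|q|\le C(\varepsilon+\delta_0)$ for as long as $g$ is small, $\mathbf X\in\mathcal N$ and the state is in $B_R$. For small $\varepsilon$ and $\delta_0$ this bound in turn keeps $g$ small, $\mathbf X$ in $\mathcal N$ and the state inside $B_R$. So the trajectory is confined.

Now $\tilde q=(u,m,r)$ obeys $\dot{\tilde q}=A\tilde q+(h,d,0)$, with jumps $(0,W_k,0)$. Averaging the changes of $\tilde q^{\mathsf T}G\tilde q$, and using (7) and (10), gives

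$$
\tfrac12\|\tilde q\|^2\le C\varepsilon\tau\|\tilde q\|+C\varepsilon^2\tau+o(1).
$$

Thus $E\le C\varepsilon\sqrt\tau+o(1)$.

It remains to bound the denominator of $S(0)$. Averaging $\dot Y=X+pY+O(\varepsilon)$ shows that the time average of $X$ is at least $pb/(\gamma+R)-C\varepsilon-o(1)$. Since $x_{1,2}=X\pm u$, both $\|x_i\|$ are bounded away from zero for small $\varepsilon$ and large $n$.

*Strong coupling.* We now drop (A) and (B), and suppose only that the trajectory is confined. Multiplying $\dot u=-2cu-v-r$ by $u$ and averaging gives

$$
2cE\le\|v\|+\|r\|+o(1).
$$

From (9) and (10), $\|v\|\le E/p+C\varepsilon\tau+o(1)$.

To estimate $r$, put $\eta=\frac12\ln(z_1/z_2)$. Then $\dot\eta=u+\frac b2(z_1^{-1}-z_2^{-1})$. The mean value theorem in the variable $\ln z$ gives

$$
\eta\dot\eta\le\eta u-(b/R)\eta^2,\qquad |r|\le R|\eta|.
$$

Hence $\|r\|\le(R^2/b)E+o(1)$, and altogether

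$$
\big(2c-1/p-R^2/b\big)E\le C\varepsilon\tau+o(1),
$$

with $C$ independent of $c$. If the bracket is at least $1$, this contradicts (20) for all small $\tau$. Confinement must then have probability zero. We collect the three conclusions.

**Theorem 4.** *Consider two oscillators with the diffusive coupling of [2].*

1. *For each $R$ there are $C_1,\tau_2>0$, independent of $c$ and $\varepsilon$, such that confined trajectories satisfy $S(0)\ge C_1\sigma\sqrt\tau-o(1)$ for $\tau\le\tau_2$.*
2. *If (A) and (B) hold and $\varepsilon,\delta_0$ are sufficiently small, the trajectory is confined and $S(0)\le C_2\sigma\sqrt\tau+o(1)$ for all $\tau\le\tau_1$.*
3. *For each $R$ there is $\tau_3>0$, independent of $c$ and $\varepsilon$, with the following property. If $\tau\le\tau_3$ and $2c\ge1+1/p+R^2/b$, the trajectory almost surely leaves $B_R$, for every initial state and every $\varepsilon>0$.*

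### 3.4 Relation to the earlier estimate and simulations

The estimate in [2] identifies the error with the displacement produced during one waiting time, which is of order $\sigma\tau$. About $1/\tau$ uncorrelated displacements accumulate before the system relaxes, and this produces $\sigma\sqrt\tau$. The fit $S(0)=0.005+0.12\tau$ reported in [2] has a positive intercept, as does a chord of a square-root curve.

Theorem 3 also accounts for a plateau in the coupling strength. Take $N=2$, $\alpha=(\frac12,\frac12)$, $K=2c$ and $L=1$, and omit $h$. Then (15) is the coupling of [2] plus a term that cancels $z_1-z_2$ in the error equation. For this modified coupling,

$$
Q^2=\frac1{4p(2c-p)(1-2cp)},\qquad \frac p2<c<\frac1{2p}.
$$

The minimum is $Q=1/(1-p^2)$, and it is broad. For example, if $p=0.2$ then $Q<1.2$ throughout $0.75\le c\le1.85$. For fast fluctuations the error in this range is already within 20% of the floor for all causal couplings.

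For slow fluctuations, (3) replaces the power law. As an illustration, if $y$ is a sinusoid of frequency $\omega$ with $\omega\tau\notin\pi\mathbb Z$, then as $n\to\infty$

$$
F^2=2p\sigma^2\Big(1-\frac1N\Big)\|y\|^2\,
\frac{1-2e^{-p\tau}\cos\omega\tau+e^{-2p\tau}}{(p^2+\omega^2)\,\tau}.
$$

For $p\ll\omega$ this is largest near $\omega\tau\approx2.3$.

For any confined signal, $|J_k|\le R/p$ gives $F\le\sigma R\sqrt{2/(p\tau)}$. To leading order in the amplitude, the least error thus decreases again at long waiting times. A mismatch that persists can be anticipated and compensated, and only its jumps contribute to the floor.

## 4. Conclusion

We have found the least synchronization error of $x$-coupled Rössler oscillators with a fluctuating parameter. For fast fluctuations its leading term is $\sigma\sqrt{2p\tau(1-1/N)}\,\|y\|$, over all causal couplings. At a general waiting time it is $F[y]$, over balanced couplings and to leading order in the amplitude. The floor is set by the unstable exponent $p$ of the $(y,z)$ subsystem, so no increase of gain removes it. For diffusive coupling, a large enough gain even prevents confinement.

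The lower bounds and the escape result need no assumption about an attractor. Attainment uses (A), and the upper bound for purely diffusive coupling also uses (B). We have not verified these two hypotheses at the parameters simulated in [2]. Couplings that act directly on $y$ are outside the scope of the bounds.
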